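\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exact order in the multivariate Poisson approximation]{The exact order of the total variation error in the multivariate Poisson approximation}
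\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05; secondary 60G50, 60G55, 62E17}
\keywords{Generalized multinomial distribution, Kerstan's method, lower bound, Poisson process approximation, signed measure, smoothness inequality}

\begin{abstract}
We determine, up to absolute constant factors, the total variation distance between a generalized multinomial distribution and the multivariate Poisson distribution with the same mean. There is no restriction on the dimension, the number of summands or the success probabilities. This settles a problem left open by Roos (2017). We also find the exact order of the error for each of the higher-order signed approximations of that paper, and extend the results to point processes. Finally, the constant $15.6$ in Roos's bound is lowered to $2.38$; no constant below $2$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

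\subsection{Aim of the paper}
Consider a sum of $n$ independent random vectors, each of which is either zero or a coordinate unit vector of $\mathbb{R}^d$. How far is its distribution from the Poisson distribution with the same mean? For $d=1$, \citet{BH} answered this question up to a constant factor. For general $d$, the upper bounds of the best order known to us are those of \citet{R17}, who points out that matching upper and lower bounds are missing. We provide such bounds here.

The rest of this section fixes the notation, describes the method, and compares the basic result, Theorem~\ref{t:main}, with earlier work. Section~\ref{s:main} treats approximations of higher order, the size of the constants, and compound distributions. Point processes are considered in Section~\ref{s:pp}. All proofs are in Section~\ref{s:proofs}.

\subsection{Notation}
Write $\set n=\{1,\dots,n\}$ and $\Zp=\{0,1,\dots\}$. Products and power series of finite signed measures refer to convolution, $\delta_x$ is the Dirac measure at $x$, and $\norm{\cdot}$ is the total variation norm. Thus the norm of a difference of two probability measures is twice their total variation distance.

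Let $d,n\in\NN$. For $j\in\set n$ and $r\in\set d$, let $p_j\in(0,1]$ and $q_{j,r}\ge0$ with $\sum_rq_{j,r}=1$. Put
\[
p_{j,r}=p_jq_{j,r},\qquad \lambda_r=\sum_{j=1}^np_{j,r},\qquad \lambda=\sum_{j=1}^np_j,\qquad p_*=\max_jp_j,
\]
and assume that all $\lambda_r$ are positive. With $e_r$ the $r$th unit vector, define signed measures on $\Zp^d$ by
\[
W_r=\delta_{e_r}-\delta_0,\quad R_j=\sum_{r=1}^dp_{j,r}W_r,\quad F=\prod_{j=1}^n(\delta_0+R_j),\quad G^t=\exp\Bigl(t\sum_{j=1}^nR_j\Bigr).
\]
Then $F$ is the generalized multinomial distribution, and $G=G^1$ is the product of the Poisson distributions with means $\lambda_1,\dots,\lambda_d$.

It is convenient to write sums as integrals with respect to the measure $\mu$ on $\set d$ given by $\mu(\{r\})=\lambda_r$. We abbreviate $\mu(\dd x)$ to $\dd x$, and $\norm{\cdot}_2$ is the $L^2$ norm for $\mu$ or its powers. Let
\[
h_j(r)=\frac{p_{j,r}}{\lambda_r},\qquad K_A(x,y)=\sum_{j\in A}h_j(x)h_j(y)\quad(A\subseteq\set n),\qquad K=K_{\set n}.
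\]
Note that $\sum_jh_j=1$ and $\int h_j\,\dd x=p_j$. Let $\U$ be the convex set of all symmetric functions $u(x,y)$ with
\begin{equation}\label{e:U}
0\le u\le1,\qquad \sup_x\int u(x,y)^2\,\dd y\le1,\qquad \iint u(x,y)^2\,\dd x\,\dd y\le1 .
\end{equation}
The central quantity of this paper is $\Phi=\Phi(\set n)$, where
\begin{equation}\label{e:Phi}
\Phi(A)=\sup_{u\in\U}\iint K_Au\,\dd x\,\dd y=\max_{u\in\U}\sum_{j\in A}\sum_{r,s=1}^dp_{j,r}\,p_{j,s}\,u(r,s).
\end{equation}

\subsection{On the method}
The upper bounds start from the expansion of \citet{R17}, which goes back to \citet{Ke}, and they use Charlier polynomials as Roos does. The difference is that we do not estimate the terms of the expansion separately for each choice of summands. Because the $h_j$ are non-negative, the sum over $j$ can be collected into the kernel $K$ before any norm is taken (Lemma~\ref{l:smooth}).

The functional \eqref{e:Phi} is the dual form of a mixed norm that describes first absolute moments of degenerate $U$-statistics of order two. For this circle of ideas see \citet{JS}, \citet{KN} and, in particular, \citet{Rz}. Lemma~\ref{l:dec} adapts lower bounds of this kind to our setting by standard decoupling arguments. For the explicit lower bound we use a bounded function of a quadratic statistic, in the spirit of \citet{BH}.

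The improved constants come from a multivariate version of the Charlier--Parseval method of \citet{ZH}, including their rescaling argument. We apply it to a suitable modification of $F$. Related $\chi^2$ bounds for permutation mixtures are due to \citet{HN}.

\subsection{Earlier results and comparison}

\subsubsection{The case $d=1$}
By \citet{BH} and, for the constant $\frac17$, \citet[Remark 3.2.2]{BHJ},
\begin{equation}\label{e:BH}
\frac17\min\Bigl\{\frac1\lambda,1\Bigr\}\sum_{j=1}^np_j^2\le\norm{F-G}\le2\min\Bigl\{\frac1\lambda,1\Bigr\}\sum_{j=1}^np_j^2 .
\end{equation}

\subsubsection{Arbitrary dimension}
The known bounds involve
\begin{align*}
\beta_0&=\sum_{j=1}^np_j^2\min\Bigl\{\sum_{r=1}^d\frac{q_{j,r}^2}{\lambda_r},1\Bigr\}=\sum_{j=1}^n\min\{\norm{h_j}_2^2,\,p_j^2\},\\
\beta_1&=\sum_{j=1}^np_j^2\sum_{r=1}^dq_{j,r}\min\Bigl\{\frac{q_{j,r}}{\lambda_r},1\Bigr\}=\sum_{j=1}^n\int h_j\min\{h_j,p_j\}\,\dd x\le\beta_0 .
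\end{align*}
\citet{B88} proved the bound $2\beta_0$ with an extra factor $\frac12+\max\{\log(2\lambda),0\}$ in the first entry of the minimum. The logarithm was removed by \citet{R99}, and the order was then improved by \citet{R17}. Their results are, respectively,
\begin{equation}\label{e:Roos}
\norm{F-G}\le17.6\,\beta_0,\qquad \norm{F-G}\le15.6\,\beta_1 .
\end{equation}
Both papers also contain variants with smaller constants under a smallness condition. The lower bounds in \citet{R17} are obtained by applying \eqref{e:BH} to the sum of a set of coordinates.

For two \emph{product} measures, the total variation distance was recently determined up to constants by \citet{AKVZ} and, in the Bernoulli case, by \citet{Sm}. These results do not cover our problem, because the coordinates of $F$ are in general dependent.

\begin{theorem}\label{t:main}
For all values of the parameters,
\[
\frac1{20}\min\{\Phi,1\}\le\norm{F-G}\le10\,\Phi .
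\]
\end{theorem}

Since also $\norm{F-G}\le2$, the exact order of $\norm{F-G}$ is $\min\{\Phi,1\}$. In particular, along any sequence of models, $\norm{F-G}\to0$ if and only if $\Phi\to0$. For $d=1$ we have $\Phi=\min\{1/\lambda,1\}\sum_jp_j^2$, the quantity in \eqref{e:BH}.

The maximization in \eqref{e:Phi} can be avoided at the cost of a factor $\frac76$. For $a,b\ge0$ let $\chi(a,b)=\min\{a/b,1\}$, where $\chi(0,0)=0$ and $\chi(a,0)=1$ for $a>0$. Let $\tau_r$ be the smallest $b\ge0$ with
\[
\sum_{s}\lambda_s\,\chi(K(r,s),b)^2\le1,
\]
and let $\tau$ be the smallest $b\ge0$ with
\[
\sum_{r,s}\lambda_r\lambda_s\,\chi\bigl(K(r,s),\max\{b,\tau_r,\tau_s\}\bigr)^2\le1 .
\]

\begin{proposition}\label{p:formula}
\textup{(a)} We have $\Psi\le\Phi\le\frac76\Psi$, where
\[
\Psi=\sum_{j=1}^n\sum_{r,s=1}^dp_{j,r}\,p_{j,s}\,\chi\bigl(K(r,s),\max\{\tau,\tau_r,\tau_s\}\bigr).
\]
\textup{(b)} We have
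\[
\Phi\le\min\Bigl\{\sum_{j=1}^np_j^2,\ \ \frac43\beta_1,\ \ \Bigl(\sum_{r,s=1}^d\frac{(\sum_jp_{j,r}p_{j,s})^2}{\lambda_r\lambda_s}\Bigr)^{1/2}\Bigr\}.
\]
\end{proposition}

\begin{example}
(a) Let $n=Nd$ and $p_j=p$, and let each coordinate carry $N$ of the summands, so that $q_{j,r}\in\{0,1\}$. Then
\[
\Phi=\min\{np^2,\sqrt d\,p\},\qquad \beta_1=\min\{np^2,dp\}.
\]
If $Np\ge1$, the earlier lower and upper bounds are of order $p$ and $dp$, whereas the true order is $\min\{\sqrt d\,p,1\}$. For $p=d^{-3/4}$ we get $\Phi\to0$ although $\beta_1\to\infty$.

(b) The order of $\beta_1$ can be wrong already for $d=2$. Let $0<\varepsilon\le\frac14$, $p_{1,1}=\varepsilon$ and $p_{1,2}=\varepsilon^{1/2}$. Let all other summands live on the second coordinate, with $\lambda_2=1/\varepsilon$ and $\sum_{j\ge2}p_j^2\le\varepsilon$. Then \eqref{e:U} forces $u(1,2)\le\varepsilon^{1/2}$ and $u(2,2)\le\varepsilon$. Hence $\varepsilon^2\le\Phi\le5\varepsilon^2$, while $\beta_1\ge\varepsilon^{3/2}$. Without the middle condition in \eqref{e:U}, the maximum in \eqref{e:Phi} would also exceed $\varepsilon^{3/2}$, so that condition cannot be dropped.
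\end{example}

\section{Main results}\label{s:main}

For $k,\ell\in\Zp$, the signed approximations of \citet{R17} are defined by
\[
V_j=(\delta_0+R_j)\ee^{-R_j}-\delta_0,\qquad H_k=\sum_{J\subseteq\set n:\,|J|=k}\Bigl(\prod_{j\in J}V_j\Bigr)G,\qquad G_\ell=\sum_{k=0}^\ell H_k .
\]
Thus $G_0=G$ and $F=\prod_j(\delta_0+V_j)\,G=G_n$. Roos proved that $\norm{F-G_\ell}$ is at most a constant, depending on $\ell$, times $\beta_1^{\ell+1}$. We can replace $\beta_1$ by $\Phi$.

\begin{theorem}\label{t:upper}
Let $\omega=(\ee^{p_*}-1)/p_*\in(1,\ee-1]$. If $2\omega\Phi<1$, then, for all $\ell\in\Zp$,
\[
\norm{F-G_\ell}\le\frac{(2\omega\Phi)^{\ell+1}}{1-2\omega\Phi}.
\]
\end{theorem}

The order $\Phi^{\ell+1}$ is not always exact, since $G_\ell$ reproduces any $\ell$ summands without error. To account for this, put
\[
\Phi_i=\min\{\Phi(\set n\setminus I):I\subseteq\set n,\ |I|\le i\},\qquad \Pi_k=\Phi_0\Phi_1\cdots\Phi_{k-1},\qquad\Pi_0=1 .
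\]
Then $\Phi=\Phi_0\ge\Phi_1\ge\cdots$ and $\Phi_i\ge\Phi-ip_*^2$.

\begin{theorem}\label{t:all}
For each $\ell\in\Zp$ there are constants $c_\ell,C_\ell\in(0,\infty)$, depending only on $\ell$, such that for all values of the parameters
\[
c_\ell\,\Pi_\ell\min\{\Phi_\ell,1\}\le\norm{F-G_\ell}\le C_\ell\,\Pi_\ell\min\{\Phi_\ell,1\}.
\]
\end{theorem}

In particular, $\norm{F-G_\ell}\le C_\ell\Phi^{\ell+1}$ always holds. The next theorem concerns the constants in \eqref{e:Roos}.

\begin{theorem}\label{t:const}
For all values of the parameters,
\[
\norm{F-G}\le2\beta_0\qquad\text{and}\qquad \norm{F-G}\le\frac{8}{3+\ee^{-p_*}}\,\beta_1\le2.38\,\beta_1 .
\]
\end{theorem}

\begin{remark}
(a) For $n=d=1$ we have $\norm{F-G}=2p_1(1-\ee^{-p_1})$ and $\Phi=\beta_0=\beta_1=p_1^2$. So the constant in front of $\beta_0$ is optimal. The constant in front of $\beta_1$ is optimal in the limit $p_*\to0$. For $\ell=0$, the constant in Theorem~\ref{t:upper} is optimal in the limit $p_*,\Phi\to0$.

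(b) We have not been able to decide whether $\norm{F-G}\le2\beta_1$ or $\norm{F-G}\le2\Phi$ always holds. Also, when $\beta_1$ is small and of the same order as $\Phi$, the conditional bounds of \citet{R17} can be numerically smaller than ours.
\end{remark}

The integral formulas for $\Phi(A)$, $\beta_0$ and $\beta_1$ make sense on any measurable space, with measurable $u$ in \eqref{e:U}. This gives the following result on compound Poisson approximation.

\begin{corollary}\label{c:comp}
Let $Q_1,\dots,Q_n$ be probability measures on a measurable Abelian semigroup with zero element. Let $R_j=p_j(Q_j-\delta_0)$ and $\mu=\sum_jp_jQ_j$, and let $h_j$ be a $\mu$-density of $p_jQ_j$. Define $F$, $G$, $G_\ell$ in terms of the $R_j$ as before. Then all upper bounds in Theorems~\ref{t:main}, \ref{t:upper}, \ref{t:all} and~\ref{t:const} remain valid.
\end{corollary}

The lower bounds cannot hold in this generality, as the case $Q_j=\delta_0$ shows.

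\section{Application to Poisson point process approximation}\label{s:pp}

Let $X_j,Z_j$ $(j\in\set n)$ be independent, where $X_j$ takes values in an arbitrary measurable space and $Z_j$ is Bernoulli with mean $p_j\in(0,1]$. Let $F$ be the distribution of the point process $\sum_jZ_j\delta_{X_j}$. Its intensity measure is $\mu=\sum_jp_jP^{X_j}$. Let $G$ be the distribution of the Poisson process with intensity $\mu$, and let $h_j$ be a $\mu$-density of $p_jP^{X_j}$. Define $G_\ell$ as before, with $R_j$ the distribution of $Z_j\delta_{X_j}$ minus the Dirac measure at the empty configuration.

\begin{proposition}\label{p:pp}
In this setting Theorems~\ref{t:main}, \ref{t:upper}, \ref{t:all} and~\ref{t:const} hold, including the lower bounds. In particular, the total variation distance between the two point processes satisfies
\[
\tfrac1{40}\min\{\Phi,1\}\le\tfrac12\norm{F-G}\le\min\{5\Phi,\ \beta_0,\ 1.19\,\beta_1\}.
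\]
\end{proposition}

The corresponding bound of \citet[Proposition 3.1]{R17} is $7.8\,\beta_1$.

\section{Proofs}\label{s:proofs}

\subsection{Auxiliary norm estimates}
We regard $\xi\in\Zp^d$ also as a measure on $\set d$. Put $D_x\varphi(\xi)=\varphi(\xi+e_x)-\varphi(\xi)$, and $D_z=D_{z_1}\cdots D_{z_i}$ for $z\in\set d^i$. Then $\int\varphi\,\dd(W_xV)=\int D_x\varphi\,\dd V$ for signed measures $V$, and $R_j=\int h_j(x)W_x\,\dd x$. The letters $c,C$ denote positive constants that depend only on the order $k$ or $\ell$ under consideration.

We use multi-index notation, with $\Lambda=(\lambda_1,\dots,\lambda_d)$. For $t>0$ and $m\in\Zp^d$, the $G^t$-density of $W^mG^t$ is a product of Charlier polynomials with leading term $\xi^m/(t\Lambda)^m$. These densities are orthogonal in $L^2(G^t)$, with squared norms $m!/(t\Lambda)^m$; see \citet[Section 2.1]{ZH}. Bessel's inequality therefore gives, for bounded $f$ and $i\in\Zp$,
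\begin{equation}\label{e:bessel}
\int_{\set d^i}\Bigl(\int D_zf\,\dd G^t\Bigr)^2\dd z\le i!\,t^{-i}\sup f^2 .
\end{equation}
Further, let $P(z)=\sum_m\pi_mz^m$ be an entire function of exponential type with real coefficients. Then
\begin{equation}\label{e:parseval}
\int\Bigl(\frac{\dd(P(W)G^t)}{\dd G^t}\Bigr)^2\dd G^t=\sum_m\frac{\pi_m^2\,m!}{(t\Lambda)^m}=\E|P(\zeta/\sqrt t)|^2,
\end{equation}
where $\zeta_1,\dots,\zeta_d$ are independent, rotation invariant complex normal variables with $\E|\zeta_r|^2=1/\lambda_r$.

For a signed measure $B$, let $\norm B_*$ be the $L^2(G^{1/2})$ norm of the $G^{1/2}$-density of $BG^{1/2}$. Let $J\subseteq\set n$, $s_j\ge0$ and $B=\exp(-\sum_{j\in J}s_jR_j)$. By \eqref{e:parseval} and the inequality $(\sum_Js_jh_j)^2\le\sum_Js_j^2h_j$,
\begin{equation}\label{e:star}
1+\norm{B-\delta_0}_*^2=\norm B_*^2=\exp\Bigl(2\Bigl\lVert\sum_{j\in J}s_jh_j\Bigr\rVert_2^2\Bigr)\le\exp\Bigl(2\sum_{j\in J}s_j^2p_j\Bigr).
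\end{equation}

Put $a_k=\max\{1,2^{-k}\sqrt{(2k)!}\}$. Then $a_1=1$, and $a_k/k!\le\sqrt{3/8}<0.62$ for $k\ge2$.

\begin{lemma}\label{l:smooth}
Let $k\in\NN$ and $A_1,\dots,A_k\subseteq\set n$. For $j\in A_1\times\dots\times A_k$, let $B_j$ be a signed measure with $\norm{B_j}_*\le b$. Then
\[
\Bigl\lVert\sum_jB_jR_{j_1}^2\cdots R_{j_k}^2G\Bigr\rVert\le b\,4^ka_k\prod_{i=1}^k\Phi(A_i).
\]
\end{lemma}

\begin{proof}
Let $|\varphi|\le1$. For $z=(x_1,y_1,\dots,x_k,y_k)\in\set d^{2k}$, put
\[
\psi_z(\xi)=\int D_z\varphi(\xi+\eta)\,G^{1/2}(\dd\eta),\qquad \gamma(z)=\Bigl(\int\psi_z^2\,\dd G^{1/2}\Bigr)^{1/2}.
\]
The integral of $\varphi$ with respect to the measure in question equals
\[
\sum_j\int\prod_{i=1}^kh_{j_i}(x_i)h_{j_i}(y_i)\Bigl(\int\psi_z\,\dd(B_jG^{1/2})\Bigr)\dd z .
\]
The inner integral is at most $b\gamma(z)$, and $h_j\ge0$. So the whole expression is at most
\begin{equation}\label{e:gK}
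b\int\gamma(z)\prod_{i=1}^kK_{A_i}(x_i,y_i)\,\dd z .
\end{equation}

Suppose that $\gamma^2$ is integrated over any $i$ of its $2k$ variables, the others being fixed. The differences in the fixed variables turn $\varphi(\xi+\cdot)$ into a function bounded by $2^{2k-i}$. By \eqref{e:bessel} with $t=\frac12$, the result is at most
\begin{equation}\label{e:mixed}
i!\,2^i4^{2k-i}=16^k\,i!\,2^{-i}\le(4^ka_k)^2 .
\end{equation}
Here we used that the log-convex sequence $i!\,2^{-i}$, $0\le i\le2k$, is largest at an endpoint.

Next, consider the norm on functions on $\set d^2$ given by the minimum of
\[
\iint|\kappa_1|\,\dd x\,\dd y+\int\norm{\kappa_2(x,\cdot)}_2\,\dd x+\int\norm{\kappa_3(\cdot,y)}_2\,\dd y+\norm{\kappa_4}_2
\]
over all decompositions $\kappa=\kappa_1+\dots+\kappa_4$. Its dual norm is the maximum of the four dual norms
\[
\max|u|,\qquad \max_x\norm{u(x,\cdot)}_2,\qquad \max_y\norm{u(\cdot,y)}_2,\qquad \norm u_2 .
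\]
The kernel $K_A$ is symmetric and non-negative. When it is paired with the dual unit ball, we may therefore replace $u$ by $\frac12(|u(x,y)|+|u(y,x)|)\in\U$. Hence the norm of $K_A$ is $\Phi(A)$.

Insert optimal decompositions of the $K_{A_i}$ into \eqref{e:gK} and multiply out. In each of the $4^k$ terms, apply the Cauchy--Schwarz inequality jointly in those variables that carry an $L^2$ norm, use \eqref{e:mixed}, and integrate over the remaining variables. Summing the terms gives the assertion.
\end{proof}

\begin{lemma}\label{l:dec}
For $k\in\NN$, the measure $E_k=\sum_{|J|=k}(\prod_{j\in J}R_j^2)G$ satisfies $\norm{E_k}\ge c\,\Pi_k$.
\end{lemma}

\begin{proof}
We may assume that $k\le n$, since otherwise $\Pi_k=0$. With $z$ as above, let
\[
f(z)=\sum\prod_{i=1}^kh_{j_i}(x_i)h_{j_i}(y_i),
\]
where the sum is over distinct $j_1,\dots,j_k$. Let $\tilde f\ge f$ be the sum of $f$ over all permutations of its $2k$ arguments. The $G$-density of $k!\,E_k$ is a polynomial $P(\xi)$ whose part of top degree is $\int f\,\dd\xi^{\otimes2k}$. Let $\xi_i^0,\xi_i^1$ $(i\in\set{2k})$ be independent with distribution $G^{1/(2k)}$. By polarization,
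\[
\sum_{\epsilon\in\{0,1\}^{2k}}(-1)^{\epsilon_1+\dots+\epsilon_{2k}}P(\xi_1^{\epsilon_1}+\dots+\xi_{2k}^{\epsilon_{2k}})=\int\tilde f\,\dd\bigotimes_{i=1}^{2k}(\xi_i^0-\xi_i^1).
\]
The left-hand side has first absolute moment at most $4^kk!\,\norm{E_k}$. On the right-hand side, $\xi_i^0-\xi_i^1$ is obtained by attaching independent symmetric signs to the points of $\eta_i=\xi_i^0+\xi_i^1$, which is a Poisson process with intensity $\mu/k$. Khintchine's inequality, applied in each of the $2k$ families of signs, gives
\[
\norm{E_k}\ge c\,\E\Bigl(\int f^2\,\dd\eta\Bigr)^{1/2},\qquad \eta=\eta_1\otimes\dots\otimes\eta_{2k}.
\]

Let $u_1,\dots,u_k\in\U$ and $u(z)=\prod_iu_i(x_i,y_i)$. Put $\eta^z=\bigotimes_i(\eta_i+\delta_{z_i})$. By \eqref{e:U}, $\E\int u^2\,\dd\eta^z\le4^k$. We apply in turn the Cauchy--Schwarz inequality, the Mecke formula \citep[Theorem 4.1]{LP} for each $\eta_i$, and Jensen's inequality:
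\begin{align*}
\E\Bigl(\int f^2\,\dd\eta\Bigr)^{1/2}&\ge\E\frac{\int fu\,\dd\eta}{(1+\int u^2\,\dd\eta)^{1/2}}\\
&=k^{-2k}\int f(z)u(z)\,\E\Bigl(1+\int u^2\,\dd\eta^z\Bigr)^{-1/2}\dd z\ge c\int fu\,\dd z .
\end{align*}
With $\phi_j(v)=\iint h_j(x)h_j(y)v(x,y)\,\dd x\,\dd y$, the last integral is the sum of $\prod_i\phi_{j_i}(u_i)$ over distinct $j_1,\dots,j_k$. Sum first over $j_k$, then over $j_{k-1}$, and so on. We see that it suffices to find $u_i\in\U$ such that
\begin{equation}\label{e:robust}
\sum_{j\notin I}\phi_j(u_i)\ge\frac{\Phi_{i-1}}{2i^2}\qquad\text{whenever }|I|\le i-1 .
\end{equation}

Number the summands so that $\Phi(\{1\})\ge\Phi(\{2\})\ge\cdots$. If $\Phi(\{i\})\ge\Phi_{i-1}/(2i)$, let $u_i$ be the average of maximizers for $\Phi(\{1\}),\dots,\Phi(\{i\})$. Then $\phi_j(u_i)\ge\Phi_{i-1}/(2i^2)$ for all $j\le i$, and one such $j$ lies outside $I$. Otherwise let $u_i$ be a maximizer for $\Phi(\{i,\dots,n\})$, which is at least $\Phi_{i-1}$. Every term $\phi_j(u_i)$ with $j\ge i$ is then below $\Phi_{i-1}/(2i)$. Deleting $i-1$ terms therefore leaves at least $\Phi_{i-1}/2$. In both cases \eqref{e:robust} holds.
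\end{proof}

For $t\in(0,1]$, let $T_t$ be the Markov kernel that keeps each point of a configuration independently with probability $t$ and then adds an independent configuration with distribution $G^{1-t}$. It does not increase the norm, and it maps $P(W)G$ to $P(tW)G$. Since
\[
(\delta_0+tR_j)\ee^{-tR_j}-\delta_0=-R_j^2\int_0^ts\,\ee^{-sR_j}\,\dd s,
\]
we obtain
\begin{equation}\label{e:Hk}
T_tH_k=(-1)^k\sum_{|J|=k}B_J\Bigl(\prod_{j\in J}R_j^2\Bigr)G,\qquad B_J=\prod_{j\in J}\int_0^ts\,\ee^{-sR_j}\,\dd s .
\end{equation}

\begin{lemma}\label{l:H}
Let $k\in\NN$ and $t\in(0,1]$.

\textup{(a)} For $0\le\ell\le k$,
\[
\norm{T_tH_k}\le\frac{a_k}{(k-\ell)!}(2\omega t^2)^k\,\Pi_\ell\,\Phi_\ell^{k-\ell}.
\]

\textup{(b)} There is a $t_k\in(0,1]$, depending only on $k$, such that $\norm{T_tH_k}\ge c\,t^{2k}\Pi_k$ for $t\le t_k$. In particular, $\norm{H_k}\ge c\,\Pi_k$.
\end{lemma}

\begin{proof}
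(a) By \eqref{e:star},
\[
\norm{B_J}_*\le\Bigl(\int_0^ts\,\ee^{s^2p_*}\dd s\Bigr)^k\le(\omega t^2/2)^k .
\]
Let $I_i$ be a set attaining the minimum in the definition of $\Phi_i$, and put $A_i=\set n\setminus I_{\min\{i-1,\ell\}}$. Every $k$-element set $J$ can be listed as $(j_1,\dots,j_k)\in A_1\times\dots\times A_k$. Indeed, choose $j_k,j_{k-1},\dots$ in this order; when $j_i$ is chosen, $i$ elements are left and at most $i-1$ are forbidden. The last $k-\ell$ entries may be permuted freely. Assign $B_J/(k-\ell)!$ to each of the resulting $(k-\ell)!$ tuples and $0$ to all tuples not obtained in this way. Now apply Lemma~\ref{l:smooth}.

(b) By \eqref{e:star},
\[
\norm{B_J-(t^2/2)^k\delta_0}_*\le(t^2/2)^k(\ee^{2kt^2}-1)^{1/2}.
\]
The argument for (a), with $\ell=k$, shows that $\norm{T_tH_k-(-t^2/2)^kE_k}\le Ct^{2k+1}\Pi_k$. The claim follows from Lemma~\ref{l:dec}.
\end{proof}

The last lemma is the basis of Theorem~\ref{t:const}.

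\begin{lemma}\label{l:const}
Let $A\subseteq\set n$. For $j\in A$, let $h_j=h_j'+h_j''$ with $h_j',h_j''\ge0$ and $b_j=\int h_j''\,\dd x<1$, and put $\sigma_j=\norm{h_j'}_2$. Then
\[
\frac12\norm{F-G}\le\sum_{j\in A}\Bigl(p_jb_j+\frac{\sigma_j^2}{1-b_j}\Bigr)+\sum_{j\notin A}p_j(1-\ee^{-p_j}).
\]
\end{lemma}

\begin{proof}
For $j\in A$, let $\nu_j'=\int h_j'(x)\delta_{e_x}\,\dd x$, define $\nu_j''$ in the same way, and put
\[
\hat F_j=((1-p_j)\delta_0+\nu_j')\exp(\nu_j'').
\]
Both $\hat F_j$ and $\delta_0+R_j$ dominate the measure $(1-p_j)\delta_0+\nu_j'+(1-p_j)\nu_j''$, which has mass $1-p_jb_j$. For $j\notin A$, put $\hat F_j=\ee^{R_j}$. In this case $\hat F_j$ and $\delta_0+R_j$ have a common part of mass $1-p_j(1-\ee^{-p_j})$. The product of the common parts lies below both $F$ and $\hat F=\prod_j\hat F_j$. With $L=\dd\hat F/\dd G\ge0$, it follows that
\[
\frac12\norm{F-G}\le\sum_{j\in A}p_jb_j+\sum_{j\notin A}p_j(1-\ee^{-p_j})+\int(L-1)_+\,\dd G .
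\]
It remains to show that the last integral is at most $\theta:=\sum_{j\in A}\sigma_j^2/(1-b_j)$.

We have $\hat F=P(W)G$, where
\[
P(z)=\prod_{j\in A}(1-b_j+w_j(z))\,\ee^{b_j-w_j(z)},\qquad w_j(z)=\sum_r\lambda_rh_j'(r)z_r .
\]
In particular,
\[
\kappa:=\int L\,\dd G=P(0)=\prod_{j\in A}(1-b_j)\ee^{b_j}\in(0,1].
\]
The cases $\theta\ge1$ and $\theta=0$ are therefore trivial, and we assume $0<\theta<1$.

Applying $y\le\ee^{y-1}$ to $y=|1-b_j+w_j|^2/(1-b_j)^{\phantom{1}}$ gives
\[
|P(z)|^2\le\kappa\exp\Bigl(\sum_{j\in A}\frac{|w_j(z)|^2}{1-b_j}\Bigr).
\]
Each $|w_j(\zeta)|^2$ is exponentially distributed with mean $\sigma_j^2$. Let $\alpha_k=\sum_{|m|=k}\pi_m^2m!/\Lambda^m$, where $\pi_m$ are the coefficients of $P$. By \eqref{e:parseval} and convexity of the exponential function,
\begin{equation}\label{e:gen}
\sum_{k\ge0}\alpha_k\rho^k=\E|P(\sqrt\rho\,\zeta)|^2\le\frac{\kappa}{1-\rho\theta}\qquad(0<\rho<1/\theta),
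\end{equation}
and $\int L^2\,\dd G=\sum_k\alpha_k$.

If $\theta\ge\frac12$, then $(L-1)_+\le(2\theta-1)L+(1-\theta)^2L^2$. By \eqref{e:gen} with $\rho=1$, the integral of the right-hand side is at most $(2\theta-1)+(1-\theta)=\theta$.

Now let $\theta<\frac12$. Since $\alpha_0=\kappa^2$, the choice $\rho=1/(2\theta)>1$ in \eqref{e:gen} gives
\[
\sum_{k\ge2}\alpha_k\le4\theta^2(2\kappa-\kappa^2)\le4\theta^2 .
\]
For $b\in[0,1)$ we have $\ee^{-b}/(1-b)\ge1+b^2/(3(1-b))$. Hence $\sum_Ab_j^2/(1-b_j)\le3(1/\kappa-1)$, and
\[
\alpha_1=\kappa^2\,\E\Bigl|\sum_{j\in A}\frac{b_jw_j(\zeta)}{1-b_j}\Bigr|^2\le\kappa^2\theta\sum_{j\in A}\frac{b_j^2}{1-b_j}\le4\theta(1-\kappa).
\]
Thus
\[
\int(L-1)^2\,\dd G=(1-\kappa)^2+\sum_{k\ge1}\alpha_k\le(1-\kappa+2\theta)^2,
\]
and so $2\int(L-1)_+\,\dd G=\int|L-1|\,\dd G-(1-\kappa)\le2\theta$.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{t:upper} and of the upper bound in Theorem~\ref{t:main}]
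Put $\varrho=2\omega\Phi$. Lemma~\ref{l:H}(a), with $t=1$ and $\ell=0$, gives $\norm{H_k}\le\varrho^ka_k/k!\le\varrho^k$. Since $F-G_\ell=\sum_{k>\ell}H_k$, Theorem~\ref{t:upper} follows.

If $\varrho\le0.7$, then $\norm{F-G}\le\varrho+0.62\varrho^2/(1-\varrho)\le2\varrho/0.7$. The same bound is trivial for $\varrho>0.7$. Finally, $2\varrho/0.7\le4(\ee-1)\Phi/0.7\le10\Phi$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
For $t\in[0,1]$ and $I\subseteq\set n$, let
\[
F_{t,I}=G^{1-t}\prod_{i\notin I}(\delta_0+tR_i).
\]
The path $t\mapsto F_{t,\emptyset}$ runs from $G$ to $F$ and has derivative $-t\sum_jR_j^2F_{t,\{j\}}$. Hence, for bounded $\varphi$,
\begin{equation}\label{e:path}
\int\varphi\,\dd(G-F)=\int_0^1t\sum_{j=1}^n\iint h_j(x)h_j(y)\Bigl(\int D_xD_y\varphi\,\dd F_{t,\{j\}}\Bigr)\dd x\,\dd y\,\dd t .
\end{equation}
Let $u\in\U$ be a maximizer for $\Phi$ and put $v(x)=\norm{u(x,\cdot)}_2$. By \eqref{e:U}, $\norm v_2\le1$, and the kernel $v(x)v(y)$ belongs to $\U$. Define
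\[
N_x(\xi)=\int u(x,\cdot)\,\dd(\xi-\mu),\qquad Y(\xi)=\iint u\,\dd(\xi-\mu)^{\otimes2}-\int u(x,x)\,\xi(\dd x).
\]
Then $D_xY=2N_x$ and $D_yN_x=u(x,y)$.

We need two moment bounds. Let $I\ne\emptyset$ and $h_I=\sum_{i\in I}h_i\le1$. Under $F_{t,I}$, the variance of $N_x$ is at most $\int u(x,y)^2(1-th_I(y))\,\dd y$. Its squared mean is
\[
t^2\Bigl(\int u(x,y)h_I(y)\,\dd y\Bigr)^2\le t^2|I|\int u(x,y)^2h_I(y)\,\dd y .
\]
Since $t^2|I|-t\le|I|-1$, we get
\begin{equation}\label{e:N}
\int N_x^2\,\dd F_{t,I}\le|I|\,v(x)^2 .
\end{equation}

From now on, $\E$ refers to $\xi\sim F_{t,\{j\}}$. This $\xi$ is a sum of independent components: a Poisson process with intensity $(1-t)\mu$ and, for each $i\ne j$, a process with at most one point and intensity $th_i\mu$. With $\phi_i$ as in the proof of Lemma~\ref{l:dec}, the first two factorial moment measures of $\xi$ give
\[
\E Y=t^2\Bigl(\phi_j(u)-\sum_{i\ne j}\phi_i(u)\Bigr),\qquad\text{so that}\quad|\E Y|\le\Phi .
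\]
By the Efron--Stein inequality, $\Var Y$ is at most the sum of the expected conditional variances with respect to the components. For a one-point component, we bound the conditional variance by the mean square change of $Y$ when that component is deleted. For the Poisson component, we use the Poincar\'e inequality \citep[Theorem 18.7]{LP}. Together with \eqref{e:N}, this gives
\begin{align*}
\Var Y&\le(1-t)\int\E(2N_x)^2\,\dd x+t\sum_{i\ne j}\int h_i(x)\int(2N_x)^2\,\dd F_{t,\{i,j\}}\,\dd x\\
&\le8\norm v_2^2\le8 .
\end{align*}
Thus $(\E Y^2)^{1/2}\le3\bar\Phi$, where $\bar\Phi=\max\{\Phi,1\}$.

Take $\varepsilon=1/(12\bar\Phi)$ and $\varphi=\sin(\varepsilon Y)$. With $Z=Y+2N_x+2N_y$, we have $Y(\xi+e_x+e_y)=Z+2u(x,y)$. Since $|\sin''|\le1$,
\[
D_xD_y\varphi\ge2\varepsilon u(x,y)\int_0^1\cos\bigl(\varepsilon(Z+2su(x,y))\bigr)\dd s-4\varepsilon^2|N_xN_y| .
\]
By the moment bounds, $\varepsilon^2\E(Z+2su(x,y))^2\le(7+2s)^2/144$ and $\E|N_xN_y|\le v(x)v(y)$. Using $\cos y\ge1-y^2/2$ and $\int_0^1(7+2s)^2\dd s=193/3$, we obtain
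\[
\E D_xD_y\varphi\ge2\varepsilon\Bigl(\Bigl(1-\frac{193}{864}\Bigr)u(x,y)-\frac16v(x)v(y)\Bigr).
\]
Insert this into \eqref{e:path}. Since $\iint Ku=\Phi$ and $\iint K(x,y)v(x)v(y)\le\Phi$,
\[
\norm{F-G}\ge\frac{527}{864}\,\varepsilon\Phi\ge\frac1{20}\min\{\Phi,1\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The case $\ell=0$ is Theorem~\ref{t:main}, so let $\ell\ge1$. As $2\omega<4$ and $a_k\le k!$, Lemma~\ref{l:H}(a) gives $\norm{H_k}\le k!\,4^k\Pi_k$ and
\begin{equation}\label{e:tail}
\norm{T_tH_k}\le k^\ell(4t^2)^k\,\Pi_{\ell+1}\Phi_\ell^{k-\ell-1}\qquad(k>\ell).
\end{equation}

\emph{Upper bound.} If $\Phi_\ell\le\frac18$, summing \eqref{e:tail} with $t=1$ gives $\norm{F-G_\ell}\le C\Pi_{\ell+1}$. If $\Phi_\ell>\frac18$, then $\Pi_k\le8^\ell\Pi_\ell$ for $0\le k\le\ell$. Hence $\norm{F-G_\ell}\le1+\sum_{k=0}^\ell\norm{H_k}\le C\Pi_\ell$.

\emph{Lower bound.} Suppose first that $\Phi_\ell\ge\Theta$ for some $\Theta\ge1$. Then $\Pi_k\le\Pi_\ell/\Theta$ for $0\le k<\ell$, and Lemma~\ref{l:H}(b) gives
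\[
\norm{F-G_\ell}\ge\norm{H_\ell}-1-\sum_{k=0}^{\ell-1}\norm{H_k}\ge(c-C/\Theta)\,\Pi_\ell .
\]
Fix $\Theta$, depending only on $\ell$, so that $C/\Theta\le c/2$. In the remaining case $\Phi_\ell<\Theta$, Lemma~\ref{l:H}(b) and \eqref{e:tail} give, for $t\le t_{\ell+1}$,
\[
\norm{F-G_\ell}\ge\norm{T_t(F-G_\ell)}\ge\Pi_{\ell+1}\Bigl(c\,t^{2\ell+2}-\sum_{k\ge\ell+2}k^\ell(4t^2)^k\Theta^{k-\ell-1}\Bigr).
\]
The series is $O(t^{2\ell+4})$ as $t\to0$. So the bracket is positive for some $t$ that depends only on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
For the first bound, apply Lemma~\ref{l:const} with $A=\{j:\norm{h_j}_2\le p_j\}$ and $h_j''=0$.

For the second bound, take $h_j'=h_j\mathbf 1_{\{h_j\le p_j\}}$, so that
\begin{equation}\label{e:beta1}
\beta_1=\sum_{j=1}^n(\sigma_j^2+p_jb_j).
\end{equation}
Let $\gamma_j$ be the smaller of $p_j(1-\ee^{-p_j})$ and $p_jb_j+\sigma_j^2/(1-b_j)$, the latter being read as $\infty$ if $b_j=1$. With the corresponding choice of $A$, Lemma~\ref{l:const} gives $\norm{F-G}\le2\sum_j\gamma_j$. Since $\sigma_j^2\ge(1-b_j)(\gamma_j-p_jb_j)$,
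\[
\sigma_j^2+p_jb_j\ge\gamma_j-b_j\gamma_j+p_jb_j^2\ge\gamma_j-\frac{\gamma_j^2}{4p_j}\ge\frac{3+\ee^{-p_j}}4\,\gamma_j .
\]
Sum over $j$, and note that $8/(3+\ee^{-1})<2.38$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:formula}]
(a) Let $M(x,y)=\max\{\tau,\tau_x,\tau_y\}$ and $u_*=\chi(K,M)$. Then $u_*\in\U$ and $\Psi=\iint Ku_*$, so $\Psi\le\Phi$. Pointwise, $u_*$ maximizes $Ku-Mu^2/2$ over $u\in[0,1]$, and $Mu_*^2\le Ku_*$. We claim that, for $u\in\U$ and $b\ge0$,
\begin{equation}\label{e:level}
\iint_{\{M>b\}}u^2\le\frac43\iint_{\{M>b\}}u_*^2 .
\end{equation}
Integrating over $b$ then gives $\iint Mu^2\le\frac43\iint Mu_*^2$, and hence
\[
\iint Ku\le\Psi+\frac12\iint M(u^2-u_*^2)\le\Psi+\frac16\iint Mu_*^2\le\frac76\Psi .
\]

If $b<\tau$, then $M>b$ everywhere and, by continuity in the definition of $\tau$, $\iint u_*^2=1$. So \eqref{e:level} holds in this case.

Let $b\ge\tau$. Replace each point $r$ by an interval of length $\lambda_r$, and arrange these intervals in $[0,\lambda)$ in order of decreasing $\tau_r$. Then $\{x:\tau_x>b\}=[0,\alpha)$ for some $\alpha$, and $\{M>b\}=\{\min\{x,y\}<\alpha\}$. By \eqref{e:U}, the left-hand side of \eqref{e:level} is at most $\min\{2\alpha,1\}$. For $x<\alpha$ we have $\tau_x>0$, so $\int\chi(K(x,y),\tau_x)^2\,\dd y=1$. Moreover, $M(x,y)=\tau_x$ for $y>x$. Thus $\int_{y>x}u_*(x,y)^2\,\dd y\ge1-x$, and by symmetry
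\[
\iint_{\{M>b\}}u_*^2\ge2\int_0^{\min\{\alpha,1\}}(1-x)\,\dd x\ge\frac34\min\{2\alpha,1\}.
\]
This proves \eqref{e:level}.

(b) The first and third bounds follow from $u\le1$ and $\norm u_2\le1$. For the second, split $h_j$ as in \eqref{e:beta1} and put $s_j=\min\{\sigma_j,p_j-b_j\}$. For $u\in\U$, the conditions \eqref{e:U} give
\[
\phi_j(u)\le\sigma_j^2+2b_js_j+b_j^2\le\tfrac43(\sigma_j^2+b_js_j+b_j^2)\le\tfrac43(\sigma_j^2+p_jb_j),
\]
where we used $2b_js_j\le\sigma_j^2+b_j^2$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comp} and Proposition~\ref{p:pp}]
We may assume that $h_j\ge0$ and $\sum_jh_j=1$ everywhere. Given $\varepsilon>0$, choose a finite measurable partition such that the cellwise $\mu$-averages $\tilde h_j$ satisfy $\int|h_j-\tilde h_j|\,\dd\mu\le\varepsilon$ for all $j$. Discard the cells of measure zero and call the others $S_1,\dots,S_d$. The model defined by the $\tilde h_j$ has the same $\mu$ and the same $p_j$, and $\norm{R_j-\tilde R_j}\le\varepsilon$. As $\varepsilon\to0$, its norms $\norm{F-G_\ell}$ and its quantities $\Phi(A),\beta_0,\beta_1$ therefore converge to the original ones. So it suffices to treat this model.

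Put $p_{j,r}=\int_{S_r}h_j\,\dd\mu$. Averaging $u$ over products of cells preserves \eqref{e:U}, by Jensen's inequality. Hence $\Phi(A)$, as well as $\beta_0$ and $\beta_1$, agree with the quantities defined by the array $(p_{j,r})$.

Let $U_r$ be the normalized restriction of $\mu$ to $S_r$ or, for point processes, its image under $x\mapsto\delta_x$. The map $\delta_m\mapsto\prod_rU_r^{m_r}$, $m\in\Zp^d$, extends to an algebra homomorphism that does not increase the norm. It sends the measures $F$ and $G_\ell$ of the array to those of the model, which proves the upper bounds. For point processes this homomorphism is an isometry, since counting the points in each cell inverts it. This proves the lower bounds.
\end{proof}

\end{document}
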